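# Twins in words: the alphabet threshold, a square-root bound, and the exponent 3/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there are ternary words of length $n$ whose longest twins have length at most $0.498n$. This settles the last open alphabet size in the problem of near-perfect twins. More generally, all $k$-letter words can be almost covered by $r$ disjoint equal subsequences if and only if $k\le r$. For binary words we give the first power saving: twins always cover all but $5\sqrt n+6$ letters. Finally, among binary words of length $n$ with even letter counts, the proportion that are not shuffle squares is $\exp(-\Theta(n^{3/5}))$.

## 1. Introduction

A *factor* of a word is a contiguous subsequence. We write $|w|_c$ for the number of letters $c$ in $w$, and $c^a$ for the word consisting of $a$ letters $c$.

We call $r$ pairwise disjoint subsequences of $w$ *$r$-twins* if they are equal as words, and simply *twins* if $r=2$. Let $D_r(w)$ be the least number of letters of $w$ left uncovered by $r$-twins. Let $g_{k,r}(n)$ be the maximum of $D_r(w)$ over words of length $n$ on $k$ letters, and put $g_k=g_{k,2}$. The twin length guaranteed in every such word is
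$$\mathrm{LT}(k,n)=\tfrac12\,(n-g_k(n)).$$

A word with $D_2(w)=0$ is a *shuffle square*. Every shuffle square is *even*, meaning that each letter occurs an even number of times.

### Previous results

**Which alphabets force near-perfect twins?** Axenovich, Person and Puzynina [APP] introduced a regularity lemma for words and proved
$$g_{k,r}(n)=o(n)\qquad\text{for }k\le r. \tag{1}$$
Their first-moment bound for uniformly random words gives $g_{k,r}(n)=\Omega(n)$ when $k^{r-1}>r^r$. For twins this means $k\ge5$, and it never covers $k=r+1$.

Bukh and Zhou [BZ] proved $\mathrm{LT}(4,n)\le0.4932n$ for large $n$, and left open whether $\mathrm{LT}(3,n)=n/2-o(n)$. The question is raised again in [DGR] and [HP]. Basu and Ruciński [BR] improved the logarithmic lower bound on $g_3(n)$, but no linear lower bound was known.

**The loss for binary words.** Determining the order of $g_2(n)$ is another problem singled out in [BZ]. To my knowledge, the best bounds were those of [APP]:
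$$\Omega(\log n)\le g_2(n)\le O\!\left(n\Big(\frac{(\log\log n)^2}{\log n}\Big)^{1/3}\right).$$

**Typical binary words.** He, Huang, Nam and Thaper [HHNT] conjectured that almost all even binary words are shuffle squares. He and Post [HP] proved this, with an exceptional proportion $o(n^{-1/15})$. They asked whether the true error is polynomial or exponential.

### New results

**Theorem 1.** *If $k>r\ge2$, then $g_{k,r}(n)=\Omega(n)$. Together with (1), this gives*
$$g_{k,r}(n)=o(n)\iff k\le r .$$
*For large $n$ we have $g_3(n)\ge n/250$, that is, $\mathrm{LT}(3,n)\le0.498n$.*

**Theorem 2.** *For every $n$, $\;g_2(n)\le5\sqrt n+6$.*

**Theorem 3.** *As $n\to\infty$ through even integers, the number of binary shuffle squares of length $n$ is*
$$2^{n-1}\left(1-e^{-\Theta(n^{3/5})}\right).$$

Thus the error in the theorem of He and Post is neither polynomial nor exponential.

The three proofs are independent. Theorem 1 uses a non-uniform random word that runs cyclically through the alphabet. Theorem 2 replaces the regularity lemma by a variational principle. For Theorem 3 we steer the difference between the two twins exactly, by choosing where they exchange roles.

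## 2. The alphabet threshold: proof of Theorem 1

Fix $\rho>0$ and put $R=\lfloor\rho n\rfloor$. All multisets in this section have elements in $\{0,\dots,R\}$, so there are $\binom{N+R}{N}$ of size $N$.

For a multiset $M$, let $w(M)$ be the word over $\mathbb Z/k\mathbb Z$ obtained by listing $M$ in nondecreasing order and reducing modulo $k$. Our example is $w(M)$ with $M$ chosen uniformly among the $\binom{n+R}{n}$ multisets of size $n$.

**Lemma 4.** *For $N\ge1$, the number of $r$-tuples $(M_1,\dots,M_r)$ of multisets of size $N$ with $w(M_1)=\dots=w(M_r)$ is at most*
$$\sum_{0\le j\le R/k}\binom{N+R-kj}{N}\binom{N+j}{N}^{r}. \tag{2}$$

*Proof.* Fix a word $u=u_1\cdots u_N$. There is a unique integer sequence $(q_i)$ with
$$q_i\equiv u_i \pmod k,\qquad 0\le q_1<k,\qquad 0\le q_{i+1}-q_i<k.$$

Let $p_1\le\dots\le p_N$ be a multiset with word $u$, and write $p_i=q_i+ks_i$ with $s_i\in\mathbb Z$. Then $s_1\ge0$, and
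$$k(s_{i+1}-s_i)=(p_{i+1}-p_i)-(q_{i+1}-q_i)>-k.$$
Hence $0\le s_1\le\dots\le s_N\le j$, where $j=\lfloor(R-q_N)/k\rfloor$. So at most $\binom{N+j}{N}$ multisets have word $u$.

The nondecreasing sequence $(q_i)$ determines $u$ and satisfies $q_N\le R-kj$. Therefore at most $\binom{N+R-kj}{N}$ words have a given value of $j$. ∎

Put $z=R/(n+R)$ and $y=z^{k/r}$. For $0<t<1$, the binomial theorem gives
$$\binom{N+j}{N}\le t^{-j}(1-t)^{-N}.$$
Apply this with $t=z$ to the first binomial coefficient in (2), and with $t=y$ to the second. Since $y^r=z^k$, the dependence on $j$ cancels. Each summand is at most
$$z^{-R}\big((1-z)(1-y)^r\big)^{-N}.$$

On the other hand, $R$ is a mode of the distribution $\mathrm{Bin}(n+R,z)$, so
$$\binom{n+R}{n}\ge\frac{z^{-R}(1-z)^{-n}}{n+R+1}.$$

Fix $0<\delta<1$. If $D_r(w(M))\le\delta n$, then $M$ is the multiset sum of an $r$-tuple as in Lemma 4, for some $N\le n/r$, and a multiset of size $n-rN\le\delta n$. Summing over $N$ and $j$ gives
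$$\mathbb P\big(D_r(w(M))\le\delta n\big)\le(n+R+1)^3\binom{\lfloor\delta n\rfloor+R}{R}\,\theta(z)^{n/r},
\qquad \theta(z)=\frac{(1-z)^{r-1}}{(1-z^{k/r})^r}.$$
This probability is therefore exponentially small whenever
$$\delta\Big(1+\log\big(1+\tfrac\rho\delta\big)\Big)+\frac1r\log\theta\Big(\frac{\rho}{1+\rho}\Big)<0. \tag{3}$$

Because $k>r$, we have $\log\theta(z)=-(r-1)z+o(z)$ as $z\to0$. So (3) holds if we choose first $\rho$ and then $\delta$ small enough. This proves $g_{k,r}(n)=\Omega(n)$.

For $k=3$ and $r=2$, take $\rho=1/8$ and $\delta=1/250$. Then $\theta(1/9)=162/169$, so the second term of (3) is at most $-7/338<-0.02$. The first term is $(1+\log32.25)/250<0.018$. ∎

## 3. Binary words: proof of Theorem 2

As in [APP], we cut the word into blocks. In each block one twin takes the ones and the other takes the zeros, and they exchange roles at each cut. The new point is that the equations making the twins equal are the stationarity conditions of a single potential. They resemble the Lloyd–Max conditions for an optimal quantizer.

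Let $w\in\{0,1\}^n$. We may assume $n>36$, since otherwise the bound is trivial. Put
$$\ell=\lceil\sqrt n\rceil,\qquad \lambda=\ell^2/8,\qquad c_i=i\bmod2,\qquad \bar c=1-c.$$

Consider factorizations $w=B_1\cdots B_m$ with $m\ge2$, where empty blocks are allowed. Define
$$\Phi=\lambda m+\sum_{i=1}^m\#\{\text{occurrences of }c_i\bar c_i\text{ as a subsequence of }B_i\}.$$
Choose a factorization that minimizes $\Phi$ and, subject to this, minimizes
$$\Psi=\sum_i\big(|B_i|_0^2+|B_i|_1^2\big).$$

**(a) Neighbouring blocks balance:** $\big||B_i|_{c_i}-|B_{i+1}|_{c_i}\big|\le1$ for $1\le i<m$.

Write $c=c_i$. The block $B_i$ is charged for pairs $c\bar c$, and $B_{i+1}$ for pairs $\bar cc$. A letter $c$ at the end of $B_i$, or at the start of $B_{i+1}$, lies in no charged pair. A letter $\bar c$ in these positions lies in $|B_i|_c$ or $|B_{i+1}|_c$ charged pairs, respectively.

Suppose one of the two blocks has at least two more letters $c$ than the other. Move one letter out of that block across their common boundary. If the letter is $\bar c$, then $\Phi$ decreases. If it is $c$, then $\Phi$ is unchanged and $\Psi$ decreases. Both contradict our choice.

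**(b) There are few blocks:** $m\le2n/\ell+3/2$.

Cut $w$ into $\lceil n/\ell\rceil$ blocks of length at most $\ell$. Consider this factorization with and without an extra empty block in front. Between the two, each block $B$ is charged $|B|_0|B|_1\le\ell|B|/4$ in total. Averaging the two potentials gives
$$\lambda m\le\Phi\le\frac{n\ell}{8}+\lambda\Big(\frac n\ell+\frac32\Big)=\lambda\Big(\frac{2n}\ell+\frac32\Big).$$

**(c) Each block is nearly sorted:** $B_i=PQ$ with $|P|_{c_i}=|Q|_{\bar c_i}\le\ell/2$.

Let $P$ be the prefix of length $|B_i|_{\bar c_i}$. Then $|P|_{c_i}=|Q|_{\bar c_i}$; call this number $s$. Replace $B_i$ by three blocks: $P$, an empty block, and $Q$. This preserves the parity of all later indices and changes $\Phi$ by $2\lambda-s^2$. Hence $s^2\le2\lambda=\ell^2/4$.

**Constructing the twins.** By (c), write $B_1=PQ$ and $B_m=Q'P'$, where
$$|P|_1=|Q|_0=s\le\ell/2,\qquad |Q'|_{c_m}=|P'|_{\bar c_m}=s'\le\ell/2.$$
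A constant word of even length is a shuffle square, so $D_2(P)\le s+1$ and $D_2(P')\le s'+1$.

Rename the remaining blocks $Q,B_2,\dots,B_{m-1},Q'$ as $B'_1,\dots,B'_m$. For $i<m$ put
$$a_i=\min\big(|B_i'|_{c_i},\,|B'_{i+1}|_{c_i}\big).$$
The first twin takes $a_i$ letters $c_i$ from $B_i'$, and the second takes $a_i$ letters $c_i$ from $B'_{i+1}$. Both spell $c_1^{a_1}\cdots c_{m-1}^{a_{m-1}}$. They are disjoint, because within each block they use different letters.

These twins miss the $s$ zeros of $Q$ and the $s'$ letters $c_m$ of $Q'$. By (a), they miss at most $(m-1)+s+s'$ other letters of these blocks. Concatenating them with the twins in $P$ and $P'$, we obtain
$$D_2(w)\le m+1+3(s+s')\le\frac{2n}{\ell}+\frac52+3\ell\le5\sqrt n+6.\qquad∎$$

## 4. Random binary words: proof of Theorem 3

In this section the letters are $\pm1$, we write $\bar c=-c$, and $\sigma(v)$ is the sum of the letters of $v$. Random words are uniform, and all implied constants are absolute.

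Let $n$ be even, so that exactly half of the words of length $n$ are even. Let $\beta_n$ be the probability that a random word of length $n$ is even but not a shuffle square. We must show that $\beta_n=e^{-\Theta(n^{3/5})}$.

### 4.1 The lower bound on $\beta_n$

Put $h=\lceil n^{1/5}\rceil$ and $A=\lfloor\sqrt{2hn}\rfloor+1$. Let $x_0$ consist of one letter $-1$ followed by $A+1$ letters $+1$.

We claim that a word $w=x_0v$ of length $n$ is not a shuffle square if all prefix sums of $v$ lie in $[-h,h]$.

Suppose that $w$ splits into equal subsequences $X$ and $Y$, with the first letter in $X$. Then $Y$ also starts with $-1$, so all of $x_0$ belongs to $X$.

Now read $w$ from left to right. Suppose that at some moment $X$ has read $x_0\cdots x_i$ and $Y$ has read $x_0\cdots x_{i-1}$, with $x_i$ nonempty. Continue until $Y$ completes $x_i$, and let $x_{i+1}$ be what $X$ reads meanwhile. The letters just read form a factor of $v$, so
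$$|\sigma(x_i)+\sigma(x_{i+1})|\le2h.$$
Since $\sigma(x_0)=A$, we get $|x_i|\ge|\sigma(x_i)|\ge A-2hi$ as long as the right side is positive. Thus
$$|X|\ge\sum_{i\ge0}\max(A-2hi,0)\ge\frac{A^2}{4h}>\frac n2,$$
a contradiction. This proves the claim.

Let $S_t$ be simple random walk, let $\tau$ be its hitting time of $\{\pm h\}$, and put $\phi=\pi/(2h)$. Conditioning on the last step gives
$$\mathbb E[\cos(\phi S_t)\mathbf 1_{\tau>t}]=\cos^t\phi.$$
Hence $\mathbb P(\tau>t)\ge e^{-O(t/h^2)}$.

Require all proper prefix sums of $v$ to lie in $(-h,h)$, and choose the last letter to make $w$ even. This yields
$$\beta_n\ge2^{-A-3}e^{-O(n/h^2)}=e^{-O(n^{3/5})}.$$

### 4.2 Buffers

For the upper bound we use the buffers of [HP] and, as they do, work from both ends of the word.

Write $x\xrightarrow{v}y$ if $v$ can be partitioned into subsequences $X,Y$ with $xX=Yy$. Thus the lead of one twin over the other can change from $x$ to $y$ while $v$ is read. Let $\epsilon$ be the empty word. The following facts are immediate.

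- A word $w$ is a shuffle square if and only if $\epsilon\xrightarrow{w}\epsilon$.
- If $x\xrightarrow{v}y$ and $y\xrightarrow{v'}z$, then $x\xrightarrow{vv'}z$.
- If $x\xrightarrow{v}y$, then $\operatorname{rev}y\xrightarrow{\operatorname{rev}v}\operatorname{rev}x$, where $\operatorname{rev}$ denotes reversal.
- If $x\xrightarrow{v}y$, then $xvy$ is even.

The main step is to show that, for long constant buffers of similar length, parity is almost always the only obstruction.

### 4.3 Exact control of a constant buffer

**Lemma 5.** *Let $a$ be a large integer. Let $a',T$ be integers with $|a'-a|\le a/200$ and $a^{5/3}\le T\le a^2$, and let $c,d$ be letters. With probability $1-e^{-\Omega(a)}$, a random word $v$ of length $T$ has the following property: if $c^avd^{a'}$ is even, then $c^a\xrightarrow{v}d^{a'}$.*

*Proof.* We may assume that $T-a-a'$ is even. Write $\sigma(s,t]$ for the sum of the letters of $v$ in positions $s+1,\dots,t$.

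**Step 1: three likely properties.** Put
$$b=\lfloor1.03a\rfloor,\qquad q=\lceil a/4\rceil,\qquad \omega=\lceil a^{1/3}\rceil.$$

Independently of $v$, partition $(a,T-a']$ into intervals called *epochs*. Each epoch has length $4b+2\Lambda$ for some integer $\Lambda\in[103a,104a]$, which may depend on the epoch. This is possible because $T/a$ is large. The number $J$ of epochs satisfies $J\ge T/(214a)\ge a^{2/3}/214$.

For an epoch with left endpoint $p$, define
$$Z(\xi)=\sigma(p+b+\xi,\;p+3b+\xi]\qquad\text{for integers }0\le\xi\le a/100.$$
Call the epoch *flexible* if $\max Z-\min Z\ge4\omega$. With probability $1-e^{-\Omega(a)}$, the following hold.

- **(P1)** Every factor of $v$ of length at most $3a$ has $|\sigma|\le10^{-6}a$.
- **(P2)** Take any letter and any two disjoint lists of $q$ successive occurrences of that letter. For at least $a/20$ indices $j<q$, the $j$th occurrence in both lists is immediately followed by the opposite letter.
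- **(P3)** At least half of the epochs are flexible.

Property (P1) follows from Chernoff's bound and a union bound.

For (P2), extend $v$ to an infinite random word. The events that the successive occurrences of a given letter are followed by its opposite are independent, each with probability $1/2$. For two fixed disjoint ranges of occurrence numbers, the count in (P2) is therefore $\mathrm{Bin}(q-1,1/4)$, with mean about $a/16$. Apply Chernoff's bound to each of the $O(T^2)$ choices.

For (P3), the increments of $Z$ are independent and identically distributed in $\{0,\pm2\}$, with mean $0$ and variance $2$. By the central limit theorem, a sum of $\omega^2$ increments exceeds $4\omega$ with probability bounded away from zero. There are $\Omega(a^{1/3})$ disjoint stretches of this many increments. So an epoch is inflexible with probability $e^{-\Omega(a^{1/3})}$. Different epochs are independent, so (P3) fails with probability at most $2^Je^{-\Omega(Ja^{1/3})}=e^{-\Omega(a)}$.

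From now on assume (P1)–(P3), and assume that $c^avd^{a'}$ is even. The rest of the proof is deterministic.

**Step 2: tilings.** A *tiling* is a partition of $(a,T-a']$ into consecutive intervals, called *cells*, of lengths $2b_1,\dots,2b_{m-1}$, where the $b_i$ are integers in $[1.01a,1.05a]$. Put $b_0=a$ and $b_m=a'$. Cutting $v$ at the midpoints of the cells gives
$$v=v_1\cdots v_m,\qquad |v_i|=b_{i-1}+b_i.$$

Let $c_i=(-1)^ic$, and let $\chi(s)=c_i$ for positions $s$ in $v_i$. With $v(s)$ denoting the letter in position $s$, define
$$H(t)=a+\sum_{s\le t}\chi(s)v(s).$$
Let $H_0=a$, let $H_i$ be the value of $H$ at the end of $v_i$, and put $f_i=(b_i-H_i)/2$. Since $c_i\sigma(v_i)=H_i-H_{i-1}$, we have
$$|v_i|_{c_i}=(b_i-f_i)+f_{i-1},\qquad |v_i|_{\bar c_i}=f_i+(b_{i-1}-f_{i-1}). \tag{4}$$
As $f_0=0$, all the $f_i$ are integers.

Suppose that $c_m=d$, and use (4) to count the letters $\bar d$ in $c^av$. Every term appears twice, except for $f_m$. The count is even, so $f_m$ is even. Thus
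$$c_m=d\quad\Longrightarrow\quad H(T)\equiv a'\pmod4. \tag{5}$$

**Step 3: choosing the tiling.** We find a tiling such that
$$c_m=d,\qquad H(T)=a',\qquad |H(t)-a|\le a/100\ \text{ for all }t. \tag{6}$$

We tile each epoch separately. Its first two cells have half-lengths $b+\xi$ and $b-\xi$, where $0\le\xi\le a/100$. Its remaining $2\Lambda$ positions are divided into either 100 or 101 cells, with half-lengths as equal as possible and in a fixed order. Call this number the *type* of the epoch. All these half-lengths lie in $[1.01a,1.05a]$.

The two choices have separate effects. Changing the type of an epoch reverses $\chi$ at all positions after that epoch. Changing $\xi$ affects $\chi$ only in the first two cells, whose contribution to $H$ is
$$\pm\big(\sigma(p,p+4b]-2Z(\xi)\big).$$

In a flexible epoch, initially choose $\xi$ with $Z(\xi)=\min Z+2\omega$. Since $Z$ has steps in $\{0,\pm2\}$, this is possible. Moreover, we can later change this epoch's contribution by any multiple of $4$ in $[-4\omega,4\omega]$. In the other epochs take $\xi=0$.

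Put $\kappa=a/4000$. An epoch has at most 206 half-cells, and $\chi$ is constant on each. By (P1), any two values of $H$ within one epoch differ by at most $\kappa$, whatever choices we make. The same holds on $[0,a]$ and on $[T-a',T]$.

We now choose the types in stages. Suppose the types before epoch $j$ are fixed, and that $\Delta=H-a$ satisfies $|\Delta|\le3\kappa$ at the start of epoch $j$. This holds for $j=1$.

Give type 100 to epochs $j+1,j+2,\dots$ until their total contribution to $H$ first exceeds $\kappa$ in absolute value, or until the epochs run out. The type of epoch $j$ affects only the sign of this total, so it does not affect where we stop.

If the epochs run out first, choose the type of epoch $j$ arbitrarily. Otherwise the total has absolute value in $(\kappa,2\kappa]$. Choose the type of epoch $j$ so that the total has sign opposite to $\Delta$, choosing arbitrarily if $\Delta=0$. Epoch $j$ itself contributes at most $\kappa$ in absolute value. So the whole stage changes $H$ by at most $3\kappa$, in the direction opposite to $\Delta$. The next stage therefore again starts with $|H-a|\le3\kappa$.

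Within any stage, $H$ stays within $3\kappa$ of its starting value. Hence $|H-a|\le6\kappa$ on $[0,T-a']$. If necessary, change the type of the last epoch so that $c_m=d$. Then $|H-a|\le8\kappa$ on $[0,T]$.

By (5), $a'-H(T)$ is a multiple of $4$. Its absolute value is at most $a/200+8\kappa=28\kappa$. By (P3), the flexible epochs allow a total correction, in either direction, of at least
$$2J\omega\ge a/107>28\kappa.$$
Adjust their contributions, all in the same direction, so that $H(T)=a'$. Now $|H-a|\le36\kappa$ at the endpoints of all epochs, and $|H-a|\le37\kappa<a/100$ everywhere. This proves (6).

**Step 4: building the subsequences.** By (6), we have $f_0=f_m=0$ and $0\le f_i\le0.03a$. We insert $f_i$ extra letters at matching places in neighbouring blocks, a device used in [BZ, Section 3].

Each $v_i$ has length at least $2a$. Call its first $a$ letters its *head* and its last $a$ letters its *tail*. By (P1), each head and each tail contains at least $q$ copies of both letters.

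For odd $i$ with $1\le i<m$, list the first $q$ occurrences of $c_i$ in $v_i$, and likewise in $v_{i+1}$. For even $i$ in this range, list the last $q$ occurrences instead. By (P2), we can choose $f_i$ indices $j<q$ such that the $j$th occurrence in both lists is followed by $\bar c_i$. Give these following letters, in both blocks, the *mark* $i$.

The lists and marks for odd $i$ lie in heads, and those for even $i$ lie in tails. So no letter is marked twice, and no listed occurrence is marked.

Partition $v_i$ into two subsequences:

- $X_i$ consists of the letters with mark $i$ and the unmarked letters $c_i$.
- $Y_i$ consists of the letters with mark $i-1$ and the unmarked letters $c_{i-1}$.

By (4), for $1\le i<m$, both $X_i$ and $Y_{i+1}$ have $b_i-f_i$ letters $c_i$ and $f_i$ letters $\bar c_i$. The letters $\bar c_i$ occupy the same places in both words, counting from the start if $i$ is odd and from the end if $i$ is even. Hence $X_i=Y_{i+1}$.

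Also $Y_1=c^a$ and $X_m=d^{a'}$. Therefore $c^aX_1\cdots X_m=Y_1\cdots Y_md^{a'}$, as required. ∎

### 4.4 Connecting long buffers

Let $\Sigma$ be the set of words of the form $c^i\bar c^{\,j}$ with $i,j\ge0$. Call $v$ *$A$-mixing* if $x\xrightarrow{v}y$ whenever $x,y\in\Sigma$ have lengths in $[A,2A]$ and $xvy$ is even.

**Lemma 6.** *There are $C_1,\gamma>0$ such that, for all large integers $A$ and all $T$ with $C_1A^{5/3}\le T\le A^2$, a random word $v$ of length $T$ is $A$-mixing with probability at least $1-e^{-\gamma A}$.*

*Proof.* By a union bound over polynomially many events, the following hold with probability $1-e^{-\Omega(A)}$.

- Every factor of $v$ of length at most $5A$ has $|\sigma|\le A/2$.
- The conclusion of Lemma 5 holds for every $a\in[A/2,3A]$, all admissible $a',c,d$, and every factor of $v$ of admissible length.

Assume this, and let $x,y$ be as in the definition, with $x=\bar c^{\,i}c^j$. Let $v'$ be the shortest prefix of $v$ containing $i$ letters $\bar c$. Then $|v'|\le5A$ and $x\xrightarrow{v'}c^a$, where $a=j+|v'|_c$. Since $\big|a-|x|\big|=|\sigma(v')|$, we have $a\in[A/2,3A]$.

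By reversal, there is a suffix $v''$ of length at most $5A$ with $d^{a'}\xrightarrow{v''}y$, for some letter $d$ and some $a'\in[A/2,3A]$. Write $v=v'uv''$. Then $c^aud^{a'}$ is even.

Let $K=2000$. Choose integers $a=a_0,a_1,\dots,a_K=a'$ in $[A/2,3A]$, with $a_1,\dots,a_{K-1}$ odd and $|a_l-a_{l-1}|\le A/400$. Cut $u=u_1\cdots u_K$ into pieces of length $|u|/K+O(1)$ so that $c^au_1\cdots u_l$ has odd length for $1\le l<K$. Let $d_l$ be the letter occurring an odd number of times in that word, and put $d_0=c$ and $d_K=d$.

Each word $d_{l-1}^{a_{l-1}}u_ld_l^{a_l}$ is even. If $C_1$ is large enough, then $(3A)^{5/3}\le|u_l|\le(A/2)^2$. Hence $d_{l-1}^{a_{l-1}}\xrightarrow{u_l}d_l^{a_l}$ for every $l$. Composing these relations gives $x\xrightarrow{v}y$. ∎

### 4.5 Reaching a long buffer

Call $v$ *$A$-lifting* if, for every $x\in\Sigma$ with $|x|\le A$, there are a prefix $v'$ of $v$ and a word $y\in\Sigma$ of length $A$ with $x\xrightarrow{v'}y$.

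**Lemma 7.** *There are constants $A_0,C_2$ such that, for every $A=2^jA_0$ with $j\ge0$, a random word of length at least $C_2A^{5/3}$ is $A$-lifting with probability at least $1-e^{-\gamma A/2}$.*

*Proof.* On reading a letter $c$, the greedy rule of [HHNT, HP] deletes the first letter of the buffer if it equals $c$, and otherwise appends $c$. This keeps the buffer in $\Sigma$ and changes its length by one.

It follows that a word with an $A$-lifting factor is itself $A$-lifting. Indeed, we follow the greedy rule until the buffer has length $A$ or the factor begins.

Let $p(A,T)$ be the probability that a random word of length $T$ is not $A$-lifting. Then $p$ is nonincreasing in $T$, and
$$p(A,3T)\le p(A,T)^3. \tag{7}$$

The constant word $c^{2A}$ is $A$-lifting: delete the leading letters $c$ of the buffer, then append letters $c$ until its length is $A$. So $p(A,T)\to0$ as $T\to\infty$ for each fixed $A$.

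Put $U(A)=\lceil C_1A^{5/3}\rceil+1$. We claim that, for large $A$ and all $T$,
$$p(2A,T+U(A))\le p(A,T)+e^{-\gamma A/2}. \tag{8}$$

Fix $x\in\Sigma$ with $|x|\le2A$. Let $\tau$ be the length of the shortest prefix that takes $x$ to some $y\in\Sigma$ with $A\le|y|\le2A$. This is a stopping time, and $\tau\le T$ if the first $T$ letters form an $A$-lifting word.

Condition on $\tau\le T$ and on the first $\tau$ letters, and fix such a $y$. Let $u$ consist of the next $U(A)$ or $U(A)-1$ letters, whichever makes $|yu|$ even. The word $u$ is uniform, so it is $A$-mixing with probability at least $1-e^{-\gamma A}$. One of the words $y'=c^{2A}$ and $y'=c^{2A-1}\bar c$ makes $yuy'$ even. If $u$ is $A$-mixing, then $y\xrightarrow{u}y'$. A union bound over the $O(A^2)$ choices of $x$ proves (8).

Fix a large integer $A_0$, and then $T_0$ with $p(A_0,T_0)\le e^{-\gamma A_0/2}$. Define
$$A_j=2^jA_0,\qquad T_{j+1}=3\big(T_j+U(A_j)\big).$$
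By (7), (8) and induction,
$$p(A_{j+1},T_{j+1})\le8e^{-3\gamma A_j/2}\le e^{-\gamma A_{j+1}/2}.$$
Finally, $T_j=O(A_j^{5/3})$ because $3<2^{5/3}$. ∎

### 4.6 The upper bound on $\beta_n$

Let $n$ be large. Let $A$ be the largest number of the form $2^jA_0$ with
$$\max(C_1,C_2)A^{5/3}\le\lfloor n/3\rfloor.$$
Then $A=\Theta(n^{3/5})$ and $n\le A^2$. By Lemmas 6 and 7, a random word $w$ of length $n$ has the following properties with probability $1-e^{-\Omega(A)}$.

- The first $\lfloor n/3\rfloor$ letters of $w$ form an $A$-lifting word, and so do those of $\operatorname{rev}w$.
- Every factor of $w$ of length at least $n/3$ is $A$-mixing.

By the first property, we can write $w=w_1vw_2$ with $|v|\ge n/3$ and
$$\epsilon\xrightarrow{w_1}x,\qquad y\xrightarrow{w_2}\epsilon$$
for some $x,y\in\Sigma$ of length $A$.

If $w$ is even, then so is $xvy$. The second property then gives $x\xrightarrow{v}y$, so $w$ is a shuffle square. Hence $\beta_n\le e^{-\Omega(n^{3/5})}$. Together with Section 4.1, this proves Theorem 3. ∎

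## 5. What remains open

The order of $g_2(n)$ now lies between $\log n$ and $\sqrt n$, and we do not determine it. The words in Theorem 1 are not uniformly distributed. Whether a uniformly random ternary word has near-perfect twins [DGR] remains open, as does the related question of He and Post on the growth rate of the number of ternary shuffle squares.

## References

[APP] M. Axenovich, Y. Person and S. Puzynina, *A regularity lemma and twins in words*, J. Combin. Theory Ser. A 120 (2013), 733–743. arXiv:1204.2180.

[BR] A. Basu and A. Ruciński, *How far are ternary words from shuffle squares?* See also the account in [HP, Section 5].

[BZ] B. Bukh and L. Zhou, *Twins in words and long common subsequences in permutations*, Israel J. Math. 213 (2016), 183–209. arXiv:1307.0088.

[DGR] A. Dudek, J. Grytczuk and A. Ruciński, *Long twins in random words*, arXiv:2112.14197.

[HHNT] X. He, E. Huang, I. Nam and R. Thaper, *Shuffle squares and reverse shuffle squares*, arXiv:2109.12455.

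[HP] X. He and L. Post, *Asymptotically half of binary words are shuffle squares*, arXiv:2512.12077.
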